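\documentclass{amsart}

\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[$p$-Adic refinable functions: a short proof]
{$p$-Adic refinable functions generating an MRA: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khrennikov, Shelkovich and Skopina described the masks of the $1$-periodic
$p$-adic refinable functions with orthonormal shifts and proved that these
functions generate multiresolution analyses. We give a short proof of their
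theorem, using only the Plancherel theorem and Fourier series on the unit disc.
A separate telescoping argument shows that every compactly supported orthogonal
scaling function is $1$-periodic. For test functions this is a theorem of
Albeverio, Evdokimov and Skopina.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

On the real line, the multiresolution analysis (MRA) of Meyer and Mallat reduces
the construction of wavelets to the choice of a trigonometric polynomial, the
mask of a refinement equation. The $p$-adic theory began with Kozyrev's
Haar-type basis for $L^2(\bQ_p)$~\cite{Koz}. Shelkovich and Skopina~\cite{SS}
then defined a $p$-adic MRA. Its shifts do not form a group, so even the nesting
of the spaces is not a formal consequence of the refinement equation.

Khrennikov, Shelkovich and Skopina~\cite{KSS} considered refinable functions
$\phi$ whose Fourier transform is supported in the unit disc. Their main result,
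Theorem~\ref{th-main} below, is a necessary and sufficient condition on the mask
for the shifts of $\phi$ to be orthonormal, together with the assertion that
$\phi$ then generates an MRA. In~\cite{KSS} it is divided among
Theorems~3.1--3.4, Proposition~3.8 and Theorem~3.9. The axioms of an MRA are
checked there one at a time, density by means of Wiener's theorem on invariant
subspaces. The mask is found from digit expansions, a linear system and an
induction.

Albeverio, Evdokimov and Skopina~\cite{AES} restated this result as their
Theorem~4.4. They used it, with an expansion in the characters of the unit disc,
to identify the resulting MRA as the Haar MRA~\cite[Theorem~4.5]{AES}. They also
proved that the support condition holds for every orthogonal scaling test
function $\phi$ with $\widehat\phi(0)\ne0$~\cite[Theorem~4.3]{AES}. That proof
rests on a count of the zeros of $\widehat\phi$ and on a lemma about Vandermonde
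systems. Lukomskii~\cite{Luk} carried the sufficiency part over to
zero-dimensional groups.

In the present paper the character expansion of~\cite{AES} is applied at the
outset, before a mask is introduced. It gives the orthonormality criterion and
all the axioms together. The conditions on the mask then come from a single
substitution in the refinement equation. Wiener's theorem, the digit expansions,
the linear system and the induction are not needed. The counting and Vandermonde
arguments of~\cite{AES} are replaced by one telescoping sum
(Theorem~\ref{th-per}), which requires no local constancy of $\phi$. No result
of the papers just mentioned is used in the proofs.

We now fix notation; see~\cite{VVZ} for background. For $\gamma\in\bZ$ let
$B_\gamma=\{x\in\bQ_p:|x|_p\le p^\gamma\}$. This is an additive group of Haar
measure $p^\gamma$. Its characteristic function is denoted by $\Omega_\gamma$,
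and $\Omega=\Omega_0$. The set
$$
I_p=\{k/p^n:\ n\in\bN,\ k=0,\dots,p^n-1\}
$$
contains exactly one point of each coset of $B_0$. The character
$\chi_p(x)=e^{2\pi i\{x\}_p}$, where $\{x\}_p$ is the fractional part, equals
$1$ exactly on $B_0$. The Fourier transform
$F[f](\xi)=\widehat f(\xi)=\int_{\bQ_p}\chi_p(\xi x)f(x)\,dx$ extends to a
unitary operator on $L^2(\bQ_p)$, and
\begin{equation}
\label{ft}
F[f(p^{-j}\cdot-a)](\xi)=p^{-j}\chi_p(p^ja\xi)\widehat f(p^j\xi),
\qquad
F[\chi_p(b\,\cdot)f](\xi)=\widehat f(\xi+b).
\end{equation}
The functions $e_a(\xi)=\chi_p(a\xi)$, $a\in I_p$, are the characters of the
compact group $B_0$. Hence they form an orthonormal basis for $L^2(B_0)$, and a
function $h\in L^1(B_0)$ is determined by its Fourier coefficients
$\int_{B_0}he_a\,d\xi$ (see~\cite[Ch.~1]{Rud}).

\section{Multiresolution analysis}
\label{s2}

\begin{definition}[\cite{SS}]
\label{de1}
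Closed subspaces $V_j$, $j\in\bZ$, of $L^2(\bQ_p)$ form an {\em MRA} with
(orthogonal) {\em scaling function} $\phi$ if

(a) $V_j\subset V_{j+1}$ for every $j$;

(b) their union is dense in $L^2(\bQ_p)$;

(c) their intersection is $\{0\}$;

(d) the dilation $f\mapsto f(p^{-1}\cdot)$ maps $V_j$ onto $V_{j+1}$ for every $j$;

(e) the {\em shifts} $\phi(\cdot-a)$, $a\in I_p$, form an orthonormal basis for $V_0$.
\end{definition}

By (d) and (e), $V_j$ is the closed span of the functions $\phi(p^{-j}\cdot-a)$,
$a\in I_p$, and we say that $\phi$ {\em generates} the MRA.

Consider the spaces
$$
H_j=\{f\in L^2(\bQ_p):\ \supp\widehat f\subset B_j\},\qquad j\in\bZ.
$$
The discs $B_j$ increase, their union is $\bQ_p$, and their intersection is a
point. By the Plancherel theorem, the spaces $H_j$ therefore satisfy (a), (b)
and (c). They satisfy (d) by (\ref{ft}). These are the spaces of the
{\em Haar MRA}. Thus a function generates the Haar MRA as soon as its shifts
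form an orthonormal basis for $H_0$.

\section{Construction of refinable functions}
\label{s3}

We first describe such functions without reference to a refinement equation.

\begin{proposition}
\label{pr1}
Let $\phi\in L^2(\bQ_p)$ and $\supp\widehat\phi\subset B_0$. The shifts of $\phi$
are orthonormal if and only if $|\widehat\phi|=1$ almost everywhere on $B_0$.
In this case $\phi$ generates the Haar MRA.
\end{proposition}

\begin{proof}
The Fourier transform maps $H_0$ unitarily onto $L^2(B_0)$ and takes
$\phi(\cdot-a)$ to $\widehat\phi\,e_a$. If the shifts are orthonormal, then
$$
\int_{B_0}|\widehat\phi|^2e_a\,d\xi=\big(\phi(\cdot-a),\phi\big)=\delta_{a0},
\qquad a\in I_p.
$$
So $|\widehat\phi|^2$ has the Fourier coefficients of the constant $1$, and
equals $1$ almost everywhere on $B_0$. Conversely, if $|\widehat\phi|=1$ there,
then multiplication by $\widehat\phi$ is unitary on $L^2(B_0)$. Hence
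$\{\widehat\phi\,e_a\}$ is an orthonormal basis for $L^2(B_0)$, and the shifts
of $\phi$ form an orthonormal basis for $H_0$.
\end{proof}

This is the counterpart of the classical criterion
$\sum_k|\widehat\phi(\xi+k)|^2=1$, with the sum reduced to one term. It contains
Theorems~3.1, 3.2 and~3.4 of~\cite{KSS}, without their assumption that $\phi$ is
refinable. It also gives axiom (c) for these functions, so the more general
auxiliary result on that axiom, \cite[Theorem~3.3]{KSS}, is not needed.

Let $s\in\bN$. The {\em refinement equation} and its {\em mask} are
\begin{equation}
\label{ref}
\phi(x)=\sum_{k=0}^{p^s-1}\beta_k\,\phi\Big(\frac xp-\frac k{p^s}\Big),
\qquad
m_0(\xi)=\frac1p\sum_{k=0}^{p^s-1}\beta_k\,\chi_p(k\xi).
\end{equation}
Put $M(\xi)=m_0(\xi/p^{s-1})$. By (\ref{ft}), the equation is equivalent to
\begin{equation}
\label{two}
\widehat\phi(\xi)=M(\xi)\,\widehat\phi(p\xi).
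\end{equation}
If $\widehat\phi$ is continuous at $0$ and $\widehat\phi(0)=C\ne0$, then
$m_0(0)=1$, and iteration gives
\begin{equation}
\label{prod}
\widehat\phi(\xi)=C\prod_{j=0}^\infty M(p^j\xi).
\end{equation}
Conversely, let $m_0$ be any mask with $m_0(0)=1$. The function $M$ is constant
on the cosets of $B_{1-s}$ and equals $1$ on $B_{1-s}$. So for each $\xi$ only
finitely many factors in (\ref{prod}) differ from $1$. The product defines a
solution of (\ref{two}) which is constant on the same cosets and equals $C$
at~$0$. Nothing is lost by assuming $m_0(0)=1$: the factors are eventually equal
to $m_0(0)$, so otherwise the product vanishes wherever it converges.

\begin{theorem}[Khrennikov, Shelkovich, Skopina]
\label{th-main}
Let $m_0$ be a mask {\rm(\ref{ref})} with $m_0(0)=1$, and let $\widehat\phi$ be
defined by {\rm(\ref{prod})}. Consider the following conditions, in which
$k=1,\dots,p^s-1$:
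\begin{align}
m_0(k/p^s)&=0\quad\text{whenever $p$ does not divide $k$},\label{m0}\\
|m_0(k/p^s)|&=1\quad\text{whenever $p$ divides $k$}.\label{m1}
\end{align}

{\rm(i)} If {\rm(\ref{m0})} holds, then $\supp\widehat\phi\subset B_0$ and
$\phi\in L^2(\bQ_p)$. If {\rm(\ref{m1})} holds as well, then
$|\widehat\phi|=|C|$ on $B_0$. If moreover $|C|=1$, then the shifts of $\phi$
are orthonormal and $\phi$ generates an MRA, namely the Haar MRA.

{\rm(ii)} Conversely, if $\supp\widehat\phi\subset B_0$ and the shifts of $\phi$
are orthonormal, then {\rm(\ref{m0})} and {\rm(\ref{m1})} hold and $|C|=1$.
\end{theorem}

\begin{proof}
The points $k/p$, $k=0,\dots,p^s-1$, represent all cosets of $B_{1-s}$ in $B_1$.
The coset of $k/p$ lies in $B_0$ if $p$ divides $k$, and outside $B_0$
otherwise. Since $M(k/p)=m_0(k/p^s)$ and $M(0)=1$, condition (\ref{m0}) means
that $M=0$ on $B_1\setminus B_0$, and (\ref{m1}) means that $|M|=1$ on $B_0$.

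(i) If $\xi\notin B_0$, then one of the points $p^j\xi$, $j\ge0$, lies in
$B_1\setminus B_0$, so by (\ref{m0}) a factor in (\ref{prod}) vanishes. Being
locally constant and supported in $B_0$, the function $\widehat\phi$ is in
$L^2(\bQ_p)$. If $\xi\in B_0$, then all the points $p^j\xi$ lie in $B_0$, so by
(\ref{m1}) all the factors have modulus $1$. For $|C|=1$,
Proposition~\ref{pr1} applies.

(ii) By Proposition~\ref{pr1}, $|\widehat\phi|=\Omega$ almost everywhere, hence
everywhere, as both sides are locally constant. In particular $|C|=1$. For
$\xi\in B_1$ we have $|\widehat\phi(p\xi)|=1$, and (\ref{two}) becomes
$|M(\xi)|=\Omega(\xi)$. This is (\ref{m0}) and (\ref{m1}).
\end{proof}

The proof of the main theorem is complete. We next show that a compactly
supported scaling function satisfies the support condition automatically.

\begin{theorem}
\label{th-per}
Let $\phi\in L^2(\bQ_p)$ be a compactly supported scaling function of an MRA.
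Then $\phi$ is $1$-periodic, $|\widehat\phi|=\Omega$, and the MRA is the Haar MRA.
\end{theorem}

\begin{proof}
Let $\supp\phi\subset B_N$, $N\ge0$, and $c=\int_{\bQ_p}\phi\,dx$. Take
$n\ge N$. The shift $\phi(\cdot-a)$ is supported in $B_n$ if $a\in B_n$, and
outside $B_n$ otherwise. So the orthogonal projection of $\Omega_n$ onto $V_0$ is
$$
g_n=\overline c\,\sum_{k=0}^{p^n-1}\phi\Big(\cdot-\frac k{p^n}\Big),
\qquad \|g_n\|^2=p^n|c|^2.
$$
The unitary dilation $f\mapsto p^{n/2}f(p^{-n}\cdot)$ takes $V_0$ to $V_n$ and
$p^{-n/2}\Omega_n$ to $\Omega$. Hence
$$
\dist(\Omega,V_n)^2=p^{-n}\|\Omega_n-g_n\|^2=1-|c|^2.
$$
By axioms (a) and (b), the left-hand side tends to $0$ as $n\to\infty$. Thus
$|c|=1$ and $g_N=\Omega_N$. Since $\Omega_N$ is invariant under the shift by
$1/p^N$, we obtain the telescoping sum
$$
0=g_N-g_N(\cdot-1/p^N)=\overline c\,\big(\phi-\phi(\cdot-1)\big).
$$
So $\phi$ is $1$-periodic. By (\ref{ft}), $(1-\chi_p)\widehat\phi=0$, that is,
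$\supp\widehat\phi\subset B_0$. It remains to apply Proposition~\ref{pr1}.
\end{proof}

The deduction of $|\widehat\phi(0)|=1$ from density, and the partition of unity
by the shifts of $\phi$, are familiar on the real line
(see~\cite[Ch.~5]{Dau}). The Parseval equality for characteristic functions of
discs is also used in~\cite{ES}. The additional observation here is that the
partition $g_N=\Omega_N$ is a finite sum along an arithmetic progression, and
therefore forces periodicity.

\begin{corollary}
\label{cor}
The compactly supported scaling functions in $L^2(\bQ_p)$ are exactly the
functions defined by {\rm(\ref{prod})} with $|C|=1$ and with a mask satisfying
$m_0(0)=1$, {\rm(\ref{m0})} and {\rm(\ref{m1})} for some $s\in\bN$.
\end{corollary}

\begin{proof}
Such a function is a scaling function by Theorem~\ref{th-main}(i). Its Fourier
transform has period $p^{s-1}$, so $\supp\phi\subset B_{s-1}$ by (\ref{ft}).
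Conversely, let $\phi$ be a scaling function supported in $B_{s-1}$. It belongs
to $V_1$ and is orthogonal to $\phi(p^{-1}\cdot-a)$ for $|a|_p>p^s$, the
supports being disjoint. So it satisfies an equation (\ref{ref}). The function
$\widehat\phi$ is continuous, and $|\widehat\phi|=\Omega$ by
Theorem~\ref{th-per}. Hence (\ref{prod}) holds and Theorem~\ref{th-main}(ii)
applies.
\end{proof}

It was conjectured in~\cite{KSS} that $\supp\widehat\phi\subset B_0$ for every
compactly supported refinable function with orthogonal shifts.
Theorem~\ref{th-per} confirms this for all such functions that generate an MRA.
We do not decide the conjecture for the remaining ones.

\section{Wavelet bases}
\label{s4}

The same description of the spaces gives wavelets for every admissible mask,
without the unitary matrix extension used in~\cite[Section~4]{KSS}. Let $\phi$
be as in Corollary~\ref{cor}, and set
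$$
\psi^{(\nu)}(x)=\chi_p(\nu x/p)\,\phi(x),\qquad \nu=1,\dots,p-1.
$$
By (\ref{ft}), multiplication by $\chi_p(\nu x/p)$ maps $H_0$ unitarily onto the
space of functions with Fourier transform supported in $B_0-\nu/p$. It takes
$\phi(\cdot-a)$ to $\chi_p(\nu a/p)\psi^{(\nu)}(\cdot-a)$. The discs
$B_0-\nu/p$ partition $B_1\setminus B_0$, so the shifts of the functions
$\psi^{(\nu)}$ form an orthonormal basis for $H_1\ominus H_0$. Consequently the
functions $p^{j/2}\psi^{(\nu)}(p^{-j}\cdot-a)$, $j\in\bZ$, $a\in I_p$,
$\nu=1,\dots,p-1$, form an orthonormal basis for $L^2(\bQ_p)$. These bases are
not new: all compactly supported wavelet functions of the Haar MRA are described
in~\cite{KSS2}.

\begin{example}
For $s=1$ and $C=1$, Theorem~\ref{th-main} leaves only $\widehat\phi=\Omega$,
that is, $\phi=\Omega$. The functions $\psi^{(\nu)}$ are then Kozyrev's
wavelets~\cite{Koz}.
\end{example}

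\begin{example}
Take $p=3$, $s=2$, $C=1$ and the mask from~\cite{KSS} determined by $m_0(0)=1$,
(\ref{m0}) and $m_0(1/3)=m_0(2/3)=-1$. Then $\widehat\phi=2\Omega_{-1}-\Omega$,
so $\phi=\frac23\Omega_1-\Omega$. The wavelet functions are
$\chi_3(x/3)\phi(x)$ and $\chi_3(2x/3)\phi(x)$.
\end{example}

\begin{thebibliography}{10}

\bibitem{AES}
S.~Albeverio, S.~Evdokimov, M.~Skopina,
\textit{$p$-Adic multiresolution analysis and wavelet frames},
J. Fourier Anal. Appl. \textbf{16} (2010), 693--714.
Statements are numbered as in the preprint
\textit{$p$-Adic multiresolution analyses}, arXiv:0810.1147.

\bibitem{Dau}
I.~Daubechies,
\textit{Ten lectures on wavelets}, SIAM, Philadelphia, 1992.

\bibitem{ES}
S.~Evdokimov, M.~Skopina,
\textit{On orthogonal $p$-adic wavelet bases}, arXiv:1312.7009.

\bibitem{KSS}
A.Yu.~Khrennikov, V.M.~Shelkovich, M.~Skopina,
\textit{$p$-Adic refinable functions and MRA-based wavelets},
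J. Approx. Theory \textbf{161} (2009), 226--238.
Statements are numbered as in arXiv:0711.2820.

\bibitem{KSS2}
A.Yu.~Khrennikov, V.M.~Shelkovich, M.~Skopina,
\textit{$p$-Adic orthogonal wavelet bases},
$p$-Adic Numbers Ultrametric Anal. Appl. \textbf{1} (2009), 145--156.

\bibitem{Koz}
S.V.~Kozyrev,
\textit{Wavelet analysis as a $p$-adic spectral analysis},
Izv. Ross. Akad. Nauk Ser. Mat. \textbf{66}, no.~2 (2002), 149--158.

\bibitem{Luk}
S.F.~Lukomskii,
\textit{Multiresolution analysis on zero-dimensional Abelian groups and wavelets bases},
Sb. Math. \textbf{201}, no.~5 (2010), 669--691.

\bibitem{Rud}
W.~Rudin,
\textit{Fourier analysis on groups}, Interscience, New York, 1962.

\bibitem{SS}
V.M.~Shelkovich, M.~Skopina,
\textit{$p$-Adic Haar multiresolution analysis and pseudo-differential operators},
arXiv:0705.2294.

\bibitem{VVZ}
V.S.~Vladimirov, I.V.~Volovich, E.I.~Zelenov,
\textit{$p$-Adic analysis and mathematical physics},
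World Scientific, Singapore, 1994.

\end{thebibliography}

\end{document}
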